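# Existence on the time scale 1/ε for the KdV–KdV Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the KdV–KdV Boussinesq system exist and remain uniformly bounded for times of order $1/\varepsilon$, in every dimension. The best previous time was $\varepsilon^{-2/3}$, due to Saut and Xu, who left the scale $1/\varepsilon$ as an open problem. We also show that $1/\varepsilon$ is the optimal time scale for uniform bounds on the line, and that the result fails on the circle. The proof combines the cubic modified energy of Kalisch and Pilod with a quartic interaction functional supported near the zeros of the dispersion relation.

## 1. Introduction

The $abcd$ systems of Bona, Chen and Saut [2] and Bona, Colin and Lannes [3] are

$$
\begin{aligned}
(1-b\mu\Delta)\partial_t\eta+(1+a\mu\Delta)\operatorname{div}u+\varepsilon\operatorname{div}(\eta u)&=0,\\
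(1-d\mu\Delta)\partial_tu+(1+c\mu\Delta)\nabla\eta+\tfrac{\varepsilon}{2}\nabla|u|^2&=0,
\end{aligned}\tag{1.1}
$$

where $x\in\mathbb R^n$ and $U=(\eta,u)$ takes values in $\mathbb R\times\mathbb R^n$. For $n=1,2$ and $\mu=\varepsilon\ll1$ they model long water waves. The water wave equations have solutions for times of order $1/\varepsilon$ in this regime [1]. To justify (1.1) as a model, one needs existence and stability for (1.1) on the same time scale.

### Previous results

Existence for times $1/\varepsilon$ was established by Ming–Saut–Zhang [10], Saut–Xu [13], Saut–Wang–Xu [12] and Burtea [4]. See also Tesfahun–Selberg [16] for recent improvements when $a<0$ and $b=c=d=0$. As explained in [14, 15], the case left open by this theory is the **KdV–KdV system**

$$a=c>0,\qquad b=d=0.$$

For this system with $\mu=\varepsilon$, dispersive methods give the time $\varepsilon^{-1/2}$ (Linares–Pilod–Saut [9]). Using normal forms, Saut and Xu reached $\varepsilon^{-2/3}$ for mean-zero data in two settings:

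* $H^s(\mathbb R)$ with $s\ge4$ [14];
* $H^s(\mathbb R^2)$ with $s\ge5$ and curl-free velocity [15].

To my knowledge these are the best known bounds. Reaching $1/\varepsilon$ is stated as an open problem in [15, §1.2]. (The paper [14] also treats the different regime $\mu=1$, $\varepsilon\to0$, where we claim no improvement.)

### New results

We treat $a=c>0$ with arbitrary $b,d\ge0$, since this costs nothing extra. Replacing $(\mu,b,d)$ by $(a\mu,b/a,d/a)$, we take $a=c=1$. Throughout,

$$0<\mu\le1,\qquad s>1+\tfrac n2,\qquad s\ge2 .$$

Define

$$\|U\|_{X^\sigma}^2=\|\eta\|_{H^\sigma}^2+\|u\|_{H^\sigma}^2+b\mu\|\nabla\eta\|_{H^\sigma}^2+d\mu\|\nabla u\|_{H^\sigma}^2 .$$

For the KdV–KdV system, $X^\sigma=H^\sigma$. We write $\operatorname{curl}u$ for the matrix $(\partial_ju_l-\partial_lu_j)_{j,l}$. It vanishes when $n=1$, and it is independent of time for solutions of (1.1).

**Theorem 1.** *There are $c_0,C_0>0$, depending only on $n,s,b,d$, with the following property. Suppose that*

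$$\|U_0\|_{X^s}+\|\operatorname{curl}u_0\|_{H^s}\le R,\qquad 0<\varepsilon R\le c_0,$$

*and set*

$$T=\frac{c_0}{\varepsilon R+\varepsilon^2R^2/\mu}.$$

*(i) System (1.1) has a unique solution $U\in C([0,T];X^s)$ with $U(0)=U_0$, and $\|U(t)\|_{X^s}\le C_0\|U_0\|_{X^s}$ on $[0,T]$.*

*(ii) Let $0\le\sigma\le s-1$ and $T'\le T$. Suppose that $\tilde U\in L^\infty(0,T';X^s)$ solves (1.1) with a right-hand side $r\in L^1(0,T';H^\sigma)$, that $\|\tilde U(t)\|_{H^s}\le M$, and that $\operatorname{curl}\tilde u=\operatorname{curl}u_0$. Then, for $t\le T'$,*

$$\|(U-\tilde U)(t)\|_{X^\sigma}\le C_0e^{C_0\varepsilon Mt}\Big(\|(U-\tilde U)(0)\|_{X^\sigma}+\int_0^t\|r\|_{H^\sigma}\Big).$$

For $\mu=\varepsilon$ we obtain $T=c_0/\big(\varepsilon(R+R^2)\big)$. This solves the open problem, with lower regularity and without the mean-zero or curl-free assumptions.

Part (ii) is the stability statement needed for the justification of the model. A bounded curl-free approximate solution with residual $O(\varepsilon^2)$ stays within $O(\varepsilon^2t)$ of the exact solution with the same data, for times of order $1/\varepsilon$.

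When $\varepsilon\ge\mu$, the time in Theorem 1 is of order $\mu/\varepsilon^2$. On the line this is optimal for uniform bounds.

**Theorem 2.** *Let $n=1$. For every $K\ge1$ there are $T_K,\mu_K>0$ with the following property. If $\mu\le\mu_K$ and $\mu\le\varepsilon\le\sqrt\mu$, there is $U_0\in C_c^\infty(\mathbb R)$ with $\|U_0\|_{X^s}\le1$ whose solution satisfies $\|U(t)\|_{X^s}>K$ at some time $t\le T_K\mu/\varepsilon^2$.*

Thus for $\mu=\varepsilon$ uniform bounds fail on every time scale longer than $1/\varepsilon$. For $\mu\ll\varepsilon\le\sqrt\mu$ they fail on the scale $1/\varepsilon$ itself. Decay at infinity is also essential.

**Proposition 3.** *Consider (1.1) on $\mathbb R/2\pi\mathbb Z$ with $\mu=\varepsilon=(k^2-\frac12)^{-1}$, $k\in\mathbb N$, and with the data $U_0=(1+k^{-s}\cos kx,\,0)$, which are uniformly bounded in $X^s$. For every $K$ and all large $k$, the $X^s$ norm of the solution exceeds $K$ at some time $t\le C_K\varepsilon^{-1/2}$.*

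### Method

The only bad term in the energy estimate is $\varepsilon\int\eta\,J^s\eta\operatorname{div}J^su$, where $J=(1-\Delta)^{1/2}$. Kalisch and Pilod [8] met the same term in a full-dispersion system and cancelled it by adding $\frac\varepsilon2\int\eta|J^su|^2$ to the energy.

For (1.1) this correction must be divided by the symbol $1-\mu|\xi|^2$, as in the good unknown of [14, 15]. It is therefore unavailable near the sphere $|\xi|=\mu^{-1/2}$, where the bad term has size $\varepsilon/\sqrt\mu$.

Near that sphere, however, the bad term couples only waves with *opposite, nonzero group velocities*. We add to the square of the modified energy a quartic functional that decreases when such waves cross. Its dissipation absorbs the bad term at a cost $(\varepsilon/\sqrt\mu)^2$, which equals $\varepsilon$ when $\mu=\varepsilon$.

Functionals of this type go back to Glimm [6] and to the interaction Morawetz estimates of [5, 11]. Ifrim and Tataru [7] combined frequency-localized versions with modified energies for cubic dispersive equations.

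## 2. Notation and elementary estimates

Replacing $U$ by $\varepsilon U$, we take $\varepsilon=1$ in (1.1) in Sections 2–5. Put $h=\sqrt\mu$ and $D=-i\nabla$. For a symbol $P$ write $P_h=P(hD)$.

The $L^2$ norm and Hermitian product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|w\|_{1,h}=\|w\|+h\|\nabla w\|$. Implicit constants never depend on $h\in(0,1]$. Set

$$m=1-|\xi|^2,\qquad \beta=(1+b|\xi|^2)^{1/2},\qquad\gamma=(1+d|\xi|^2)^{1/2},\qquad \mathcal B=\operatorname{diag}(\beta^2,\gamma^2).$$

For $V=(\zeta,v)$ define

$$\mathcal LU=(m_h\operatorname{div}u,\;m_h\nabla\eta),\qquad \mathcal N(V)U=\big(v\cdot\nabla\eta+\zeta\operatorname{div}u,\;(v\cdot\nabla)u\big).$$

Since $\frac12\nabla|u|^2=(u\cdot\nabla)u+(\operatorname{curl}u)u$, the system reads

$$\mathcal B_h\partial_tU+\mathcal LU+\mathcal N(U)U+\big(0,(\operatorname{curl}u)u\big)=0.\tag{2.1}$$

Our assumptions on $s$ give the standard product rules $H^{s-2}\cdot H^1\subset L^2$ and $H^{s-1}\cdot H^\sigma\subset H^\sigma$ for $0\le\sigma\le s-1$.

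**Lemma 4.** *(a) If $P\in C_c^\infty$ and $z\in W^{1,\infty}$, then*

$$\|[P_h,z]w\|\lesssim h\|\nabla z\|_\infty\|w\|,\qquad \|[P_h,z]\partial_lw\|\lesssim\|\nabla z\|_\infty\|w\|.$$

*If $P$ and $z$ are real, then also $|\operatorname{Re}\langle \tfrac ih zP_hw,w\rangle|\lesssim\|\nabla z\|_\infty\|w\|^2$.*

*(b) If $|\nabla P(\xi)|\lesssim\langle\xi\rangle$, then $\|[P_h,z]w\|\lesssim h\|z\|_{H^s}\|w\|_{1,h}$.*

*(c) If $0\le\sigma\le s$, then $\|[J^\sigma,z]\partial_lw\|\lesssim\|z\|_{H^s}\|w\|_{H^\sigma}$.*

*Proof.* (a) The operator $P_h$ is convolution with $\mathcal K^h(x)=h^{-n}\mathcal K(x/h)$, where $\mathcal K$ is a Schwartz function. The commutator has kernel $\mathcal K^h(x-y)(z(y)-z(x))$, so Young's inequality gives the first bound. The second follows from

$$[P_h,z]\partial_lw=\tfrac ih[(\xi_lP)_h,z]w-P_h(w\,\partial_lz).$$

The third follows from $2\operatorname{Re}\langle izP_hw,w\rangle=\langle i[z,P_h]w,w\rangle$.

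(b) We have

$$|P(h\xi)-P(h\xi')|\lesssim h|\xi-\xi'|\langle h\xi'\rangle+h^2|\xi-\xi'|^2 .$$

For the first term use Young's inequality and $\||\xi|\hat z\|_{L^1}\lesssim\|z\|_{H^s}$. For the second, apply $H^{s-2}\cdot H^1\subset L^2$ to the functions with Fourier transforms $|\xi|^2|\hat z|$ and $|\hat w|$, and use $h\|w\|_{H^1}\le\|w\|_{1,h}$.

(c) Separating the cases $|\xi-\xi'|\le|\xi'|/2$ and $|\xi-\xi'|>|\xi'|/2$ gives

$$|\langle\xi\rangle^\sigma-\langle\xi'\rangle^\sigma|\,|\xi'|\lesssim|\xi-\xi'|\langle\xi'\rangle^\sigma+\langle\xi-\xi'\rangle^s\langle\xi'\rangle^{\sigma+1-s}.$$

Now use Young's inequality and $\langle\xi\rangle^{1-s}\in L^2$. ∎

Let $\rho(r)=(1+r^2)^{-1/2}$. For a unit vector $\theta$ and $k\in\mathbb R$, set

$$\rho_k(x)=\rho(\theta\cdot x-k),\qquad\varphi_k(x)=\arctan(\theta\cdot x-k),$$

$$I_\theta(f,g)=\iint\rho\big(\theta\cdot(x-y)\big)^2|f(x)|^2|g(y)|^2\,dx\,dy .$$

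**Lemma 5.** *Let $P\in C_c^\infty$. The following hold uniformly in $\theta$, $k$ and $h$.*

*(a)* $\|\rho_kP_hw\|\le(\|P\|_\infty+Ch)\|\rho_kw\|$.

*(b)* $\big|\langle\tfrac ih[P_h,\varphi_k]w,w\rangle-\langle\rho_k^2(\theta\cdot\nabla P)_hw,w\rangle\big|\lesssim h\|\rho_kw\|^2$.

*(c)* $\int|z|\,|P_hf|\,|g|\,dx\lesssim\|z\|_{H^s}\,I_\theta(f,g)^{1/2}$.

*Proof.* Since $1/\rho$ is 1-Lipschitz and $\rho\le1$,

$$|\rho(r)-\rho(r')|\le|r-r'|\,\rho(r').\tag{2.2}$$

(a) By (2.2), the kernel of $[\rho_k,P_h]$ is bounded by $|\mathcal K^h(x-y)||x-y|\rho_k(y)$. Hence $\|[\rho_k,P_h]w\|\lesssim h\|\rho_kw\|$. Plancherel's theorem bounds $P_h(\rho_kw)$.

(b) Taylor's formula, the bound $|\arctan''|\le2\rho^2$ and (2.2) give

$$|\arctan r'-\arctan r-\rho(r)^2(r'-r)|\le|r-r'|^2(1+|r-r'|)^2\rho(r)\rho(r').$$

Insert this in the kernel $\frac ih\mathcal K^h(x-y)(\varphi_k(y)-\varphi_k(x))$. The linear term gives exactly the kernel of $\rho_k^2(\theta\cdot\nabla P)_h$. The remainder contributes at most

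$$h^{-1}\big\||x|^2(1+|x|)^2\mathcal K^h\big\|_{L^1}\|\rho_kw\|^2\lesssim h\|\rho_kw\|^2 .$$

(c) Since $\int\rho_k(x)^3dk=2$, part (a) gives

$$
\begin{aligned}
\int|z||P_hf||g|\,dx&\lesssim\int\|\rho_kz\|_\infty\|\rho_kf\|\|\rho_kg\|\,dk\\
&\le\Big(\int\|\rho_kz\|_\infty^2dk\Big)^{1/2}\Big(\int\|\rho_kf\|^2\|\rho_kg\|^2dk\Big)^{1/2}.
\end{aligned}
$$

Every derivative of $\rho$ is $O(\rho)$. By Sobolev embedding,

$$\|\rho_kz\|_\infty^2\lesssim\sum_{|\alpha|\le\lfloor n/2\rfloor+1}\|\rho_k\partial^\alpha z\|^2 .$$

Integrating in $k$ bounds the first factor by $C\|z\|_{H^s}$. The second factor is at most $CI_\theta(f,g)^{1/2}$, because

$$\int\rho(r-k)^2\rho(r'-k)^2dk=\frac{2\pi}{4+(r-r')^2}\le2\pi\rho(r-r')^2 .\qquad∎$$

## 3. The linear estimate

Let $\Pi$ be either the identity or the Fourier projection $\Pi_N$ onto $\{|\xi|\le N\}$, with $N\ge2/h$.

**Proposition 6.** *There are $\delta_*\in(0,1]$ and $C_1\ge1$, depending only on $n,s,b,d$, with the following property. Let $V=(\zeta,v)$ be real and satisfy, for almost every $t\in[0,T]$,*

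$$\|V\|_{H^s}+\|(1-h^2\Delta)^{-1}\partial_t\zeta\|_{H^{s-1}}\le\delta\le\delta_* .\tag{3.1}$$

*Let $U=\Pi U\in L^\infty(0,T;X^0)$ be a real solution of*

$$\mathcal B_h\partial_tU+\mathcal LU+\Pi\mathcal N(V)U=F\in L^1(0,T;L^2).\tag{3.2}$$

*Then $U\in C([0,T];X^0)$ and, with $\lambda=\delta+\delta^2/h^2$,*

$$\|U(t)\|_{X^0}\le C_1e^{C_1\lambda t}\|U(0)\|_{X^0}+C_1\int_0^te^{C_1\lambda(t-t')}\|F(t')\|\,dt'.\tag{3.3}$$

*Proof.* In Steps 1–4 we assume that $U$ has bounded Fourier support. Then $U\in W^{1,1}(0,T;H^k)$ for every $k$, which justifies the computations. Write $X=\|U(t)\|_{X^0}$ and $F=(f,g)$.

**Step 0. A partition of unity.** Put

$$e=\frac{|\xi|}{\beta\gamma},\qquad \omega=me,\qquad c_*=\frac{2}{\sqrt{(1+b)(1+d)}}\in(0,2].$$

If $|\theta|=1$, then $\nabla\omega(\theta)=-c_*\theta$. Fix $r_0\in(0,1/8)$ such that

$$|\theta\cdot\nabla\omega(\xi)+c_*|\le c_*/4\qquad\text{whenever }|\theta|=1,\ |\xi-\theta|\le2r_0.\tag{3.4}$$

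Choose finitely many unit vectors $\theta_j$ and smooth nonnegative functions with

$$\chi_{\rm in}^2+\chi_{\rm out}^2+\sum_j\chi_j^2=1 .$$

Here $\chi_j\in C_c^\infty(B(\theta_j,r_0))$, while $\chi_{\rm in}$ and $\chi_{\rm out}$ are radial and supported in $\{|\xi|<1\}$ and $\{|\xi|>1\}$ respectively.

**Step 1. The cubic correction.** For $\iota\in\{{\rm in},{\rm out}\}$ define the smooth symbols

$$q^\iota=\chi_\iota\gamma|m|^{-1/2},\qquad p^\iota=\chi_\iota\gamma^{-1}|m|^{1/2}.$$

Let $\varsigma_\iota$ be the sign of $m$ on $\operatorname{supp}\chi_\iota$. Then

$$p^\iota q^\iota=\chi_\iota^2,\qquad \varsigma_\iota q^\iota m\gamma^{-2}=p^\iota,\qquad q^\iota\lesssim\gamma\langle\xi\rangle^{-1},\qquad|\nabla(\xi_lp^\iota)|\lesssim\langle\xi\rangle .$$

In particular $\|q^\iota_hu\|_{1,h}\lesssim X$. Define

$$E=\frac12X^2+\frac12\sum_\iota\varsigma_\iota\int\zeta\,|q^\iota_hu|^2dx .$$

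If $\delta_*$ is small, then $X^2/4\le E\le X^2$.

The operator $\mathcal L$ is skew-adjoint and $\Pi U=U$. Integrating the transport terms by parts gives

$$\frac12\frac d{dt}X^2=-\langle\zeta\operatorname{div}u,\eta\rangle+O(\delta X^2+X\|F\|).\tag{3.5}$$

Fix $\iota$, drop it from the notation, and put $w=q_hu$. By (3.2),

$$
\begin{aligned}
\frac\varsigma2\frac d{dt}\int\zeta|w|^2={}&\frac\varsigma2\int\partial_t\zeta\,|w|^2-\langle\zeta w,p_h\nabla\eta\rangle\\
&+\varsigma\big\langle\zeta w,(q\gamma^{-2})_h\big(g-\Pi(v\cdot\nabla)u\big)\big\rangle .
\end{aligned}
$$

For the first term, write $\partial_t\zeta=(1-h^2\Delta)z$ with $\|z\|_{H^{s-1}}\le\delta$. After one integration by parts it is bounded by

$$\|z\|_\infty\|w\|^2+Ch^2\|\nabla z\|_{H^{s-2}}\|w\|_{H^1}\|\nabla w\|\lesssim\delta X^2 .$$

By Lemma 4(b) with $P=\xi_lp$, the second term equals

$$\langle p_h\operatorname{div}(\zeta w),\eta\rangle=\langle\zeta(\chi_\iota^2)_h\operatorname{div}u,\eta\rangle+O(\delta X^2).$$

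For the third term, use $q\gamma^{-2}\lesssim\langle\xi\rangle^{-1}$ and $(v\cdot\nabla)u=\sum_l\partial_l(v_lu)-(\operatorname{div}v)u$. It is $O(X\|F\|+\delta^2h^{-1}X^2)$.

Adding these to (3.5), we obtain

$$\frac{dE}{dt}=-\sum_j\operatorname{Re}\langle\zeta(\chi_j^2)_h\operatorname{div}u,\eta\rangle+O\big((\delta+\delta^2/h)X^2+X\|F\|\big).\tag{3.6}$$

In particular we have the crude bound

$$\frac{dE}{dt}\lesssim\frac\delta hX^2+X\|F\|.\tag{3.7}$$

This proves (3.3) when $h\ge h_0$, for any fixed $h_0>0$. From now on $h\le h_0$, where $h_0$ is chosen in Step 3.

**Step 2. The waves near the sphere.** Fix $j$ and write $\chi=\chi_j$, $\theta=\theta_j$. Define

$$y_1=(\chi\beta)_h\eta,\qquad y_2=\Big(\chi\gamma\frac\xi{|\xi|}\Big)_h\cdot u,\qquad A_\pm=\frac{y_1\pm y_2}2 .$$

These functions have $L^2$ norm $O(X)$ and Fourier support in $h^{-1}\operatorname{supp}\chi$. We may therefore multiply every symbol acting on them by a fixed real cutoff that is supported in $\{\frac12<|\xi|<2\}$ and equals 1 near $\{\frac34\le|\xi|\le\frac54\}$. We do so without changing notation, so that all these symbols belong to $C_c^\infty$.

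Apply $(\chi/\beta)_h$ to the first equation in (3.2), and apply $(\chi\xi/(\gamma|\xi|))_h\cdot$ to the second. The projection $\Pi$ disappears because $N\ge2/h$. Moving these multipliers past $V$ with Lemma 4(a), we find

$$
\begin{aligned}
\partial_ty_1+\tfrac ih\big[\omega_hy_2+\zeta e_hy_2+v\cdot(\xi\beta^{-2})_hy_1\big]&=O_{L^2}(\delta X+\|F\|),\\
\partial_ty_2+\tfrac ih\big[\omega_hy_1+v\cdot(\xi\gamma^{-2})_hy_2\big]&=O_{L^2}(\delta X+\|F\|).
\end{aligned}
$$

Let $V_0,\dots,V_n$ be the components of $V$. Taking the sum and the difference of these equations gives

$$\partial_tA_\pm=\mp\frac ih\omega_hA_\pm-\frac ih\sum_{l=0}^nV_l\Big[(P_l^\pm)_hA_\pm+(\tilde P_l^\pm)_hA_\mp\Big]+\mathcal R_\pm,\tag{3.8}$$

where $P_l^\pm,\tilde P_l^\pm\in C_c^\infty$ are fixed **real** symbols and $\|\mathcal R_\pm\|\lesssim\delta X+\|F\|$.

Set $I_j=I_\theta(A_+,A_-)=I_\theta(A_-,A_+)$. We have

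$$(\chi^2)_h\operatorname{div}u=\tfrac ih(\chi\beta)_he_hy_2 .$$

Commuting $(\chi\beta)_h$ with $\zeta$ by Lemma 4(a), we get

$$\operatorname{Re}\langle\zeta(\chi^2)_h\operatorname{div}u,\eta\rangle=\operatorname{Re}\big\langle\tfrac ih\zeta e_h(A_+-A_-),A_++A_-\big\rangle+O(\delta X^2).$$

The two diagonal terms are $O(\delta X^2)$ by the last bound of Lemma 4(a). The two cross terms are $O(\delta h^{-1}I_j^{1/2})$ by Lemma 5(c). Hence (3.6) gives

$$\frac{dE}{dt}\lesssim\lambda X^2+X\|F\|+\frac\delta h\sum_jI_j^{1/2}.\tag{3.9}$$

**Step 3. The quartic correction.** With $j$ still fixed, define

$$Q_j=\iint\arctan\big(\theta\cdot(x-y)\big)\,|A_+(x)|^2|A_-(y)|^2\,dx\,dy .$$

Then $|Q_j|\lesssim X^4$. Since $\arctan$ is odd,

$$\frac{dQ_j}{dt}=\sum_\pm\pm2\operatorname{Re}\langle w_\pm\partial_tA_\pm,A_\pm\rangle,\qquad w_\pm(x)=\int\varphi_{\theta\cdot y}(x)\,|A_\mp(y)|^2dy .$$

The weights $w_\pm$ are real and satisfy $\|w_\pm\|_{W^{1,\infty}}\lesssim X^2$. We insert the terms of (3.8) one at a time.

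The dispersive terms contribute

$$\sum_\pm\int\big\langle\tfrac ih[\omega_h,\varphi_{\theta\cdot y}]A_\pm,A_\pm\big\rangle\,|A_\mp(y)|^2\,dy.\tag{3.10}$$

By (3.4), $(\theta\cdot\nabla\omega)_hA_\pm=-c_*A_\pm+P_hA_\pm$ for a fixed $P\in C_c^\infty$ with $\|P\|_\infty\le c_*/4$. Lemma 5(a) and (b) then give

$$\big\langle\tfrac ih[\omega_h,\varphi_k]A_\pm,A_\pm\big\rangle\le\big(-\tfrac34c_*+Ch\big)\|\rho_kA_\pm\|^2\le-\tfrac12c_*\|\rho_kA_\pm\|^2$$

for all $k$, provided $h_0$ is small. So (3.10) is at most $-c_*I_j$.

The other terms are bounded as follows.

* The terms containing $P_l^\pm$ are $O(\delta X^4)$, by Lemma 4(a) with $z=w_\pm V_l$.
* The terms containing $\tilde P_l^\pm$ are $O(\delta h^{-1}X^2I_j^{1/2})$, by $\|w_\pm\|_\infty\lesssim X^2$ and Lemma 5(c) with $z=V_l$.
* The terms containing $\mathcal R_\pm$ are $O(\delta X^4+X^3\|F\|)$.

Therefore

$$\frac{dQ_j}{dt}\le-c_*I_j+C\Big(\frac\delta hX^2I_j^{1/2}+\delta X^4+X^3\|F\|\Big).\tag{3.11}$$

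**Step 4. The full modified energy.** Let

$$\mathcal E=E^2+c_2\sum_jQ_j,$$

where $c_2>0$ is a fixed constant, small enough that $\mathcal E\simeq X^4$. By (3.9) and (3.11),

$$\frac{d\mathcal E}{dt}\le\sum_j\Big(-c_2c_*I_j+C\frac\delta hX^2I_j^{1/2}\Big)+C\lambda X^4+CX^3\|F\|.$$

By Young's inequality each term of the sum is at most $C\delta^2h^{-2}X^4$. Hence

$$\frac{d\mathcal E}{dt}\lesssim\lambda\mathcal E+\mathcal E^{3/4}\|F\|.$$

Gronwall's lemma for $(\mathcal E+\epsilon')^{1/4}$, followed by $\epsilon'\downarrow0$, gives (3.3).

**Step 5. Removing the assumption on the Fourier support.** Only the case $\Pi=\mathrm{Id}$ remains. By (3.2), $U$ is weakly continuous in $X^0$. Let $\phi\in C_c^\infty$ be real and even with $\phi(0)=1$, and put $U^\nu=\phi(\nu D)U$. Then $U^\nu$ solves (3.2) with right-hand side

$$F^\nu=\phi(\nu D)F+[\mathcal N(V),\phi(\nu D)]U .$$

By Lemma 4(a), the commutator is bounded on $L^2$ uniformly in $\nu$ and $t$. For fixed $t$ it tends to zero strongly on $H^1$ functions as $\nu\to0$, and hence on all of $L^2$. Dominated convergence gives $F^\nu\to F$ in $L^1(0,T;L^2)$.

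Applying (3.3) to $U^\nu-U^{\nu'}$ shows that $U^\nu\to U$ in $C([0,T];X^0)$. Then (3.3) passes to the limit. ∎

## 4. Proof of Theorem 1

After the normalization $\varepsilon=1$, we have $R\le c_0$ and $T=c_0/(R+R^2/h^2)$.

**Differences.** Let $U,\tilde U\in L^\infty_tX^s$ solve (2.1) on some time interval, with right-hand sides $r$ and $\tilde r$. Assume that $V=U$ satisfies (3.1) and that $\|\tilde U\|_{H^s}\le M$. With $W=U-\tilde U$ and $w=u-\tilde u$,

$$\mathcal B_h\partial_tW+\mathcal LW+\mathcal N(U)W=r-\tilde r-\mathcal N(W)\tilde U-\big(0,(\operatorname{curl}u)w+(\operatorname{curl}w)\tilde u\big).$$

Let $0\le\sigma\le s-1$. By Lemma 4(c) and the product rule, $J^\sigma W$ solves (3.2) with

$$\|F\|\lesssim(\delta+M)\|W\|_{H^\sigma}+\|r-\tilde r\|_{H^\sigma}+M\|\operatorname{curl}w\|_{H^\sigma}.$$

Proposition 6 and Gronwall's lemma give

$$\|W(t)\|_{X^\sigma}\le Ce^{C(\lambda+M)t}\Big(\|W(0)\|_{X^\sigma}+\int_0^t\big(\|r-\tilde r\|_{H^\sigma}+M\|\operatorname{curl}w\|_{H^\sigma}\big)\Big).\tag{4.1}$$

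**Approximate solutions.** Assume $U_0\ne0$, since otherwise $U=0$ is a solution. For $N\ge2/h$, solve the following ordinary differential equation in $\Pi_NL^2$:

$$\mathcal B_h\partial_tU_N+\mathcal LU_N+\Pi_N\big(\operatorname{div}(\eta_Nu_N),\tfrac12\nabla|u_N|^2\big)=0,\qquad U_N(0)=\Pi_NU_0 .$$

Taking the curl gives $\operatorname{curl}u_N=\Pi_N\operatorname{curl}u_0$.

Suppose that $\|U_N\|_{X^s}\le4C_1\|U_0\|_{X^s}$ on $[0,t]\subset[0,T]$. The first equation shows that $V=U_N$ satisfies (3.1) with $\delta=CR$, and $CR\le\delta_*$ if $c_0$ is small. The function $J^sU_N$ solves (3.2) with

$$F=-\Pi_N[J^s,\mathcal N(U_N)]U_N-\Pi_NJ^s\big(0,(\operatorname{curl}u_N)u_N\big).$$

Lemma 4(c) and the algebra property of $H^s$ give $\|F\|\lesssim R\|U_0\|_{X^s}$. Since $\lambda T\lesssim c_0$ and $RT\le c_0$, estimate (3.3) yields

$$\|U_N(t)\|_{X^s}\le C_1e^{Cc_0}(1+Cc_0)\|U_0\|_{X^s}\le2C_1\|U_0\|_{X^s}$$

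for small $c_0$. By continuity, $U_N$ exists and obeys this bound on all of $[0,T]$.

**Passage to the limit.** The function $U_N$ solves (2.1) with a right-hand side of size $O(N^{1-s})$ in $L^2$. Also $\operatorname{curl}u_N\to\operatorname{curl}u_0$ in $L^2$. By (4.1) with $\sigma=0$, the sequence $U_N$ is Cauchy in $C([0,T];X^0)$.

Its limit $U$ solves (2.1), satisfies $\|U(t)\|_{X^s}\le2C_1\|U_0\|_{X^s}$, and has $\operatorname{curl}u=\operatorname{curl}u_0$. As above, $V=U$ satisfies (3.1) with $\delta=CR$, and $J^sU$ solves (3.2) with $\Pi=\mathrm{Id}$ and $F\in L^\infty_tL^2$. Proposition 6 gives $U\in C([0,T];X^s)$.

Finally, (4.1) and $\lambda T\lesssim1$ give part (ii). Uniqueness follows from (ii), since every solution preserves the curl. ∎

## 5. Proof of Theorem 2

We place a wave packet of frequency $1/h$ on a long, low plateau. In the normalized system (2.1), we need data of norm at most $\varepsilon$ whose solution exceeds $K\varepsilon$.

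**Rescaling.** Put $L=h^2/\varepsilon^2$ and $\nu=h/L$. The assumption $h^2\le\varepsilon\le h$ gives

$$1\le L\le1/\varepsilon,\qquad\nu\le h,\qquad\nu L^{1/2}=\varepsilon .$$

Write $U(t,x)=\nu G(\tau,y)$ with $\tau=t/L$ and $y=x/L$. Then $\|U\|_{H^s}=\varepsilon\|\langle D/L\rangle^sG\|$, and

$$\mathcal B(\nu D)\partial_\tau G+m(\nu D)S\partial_yG+\tfrac\nu2\partial_y\big(\mathcal M(G)G\big)=0,\tag{5.1}$$

where

$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathcal M(G)=\begin{pmatrix}G_2&G_1\\0&G_2\end{pmatrix}.$$

Note that $\mathcal M(G)G'=\mathcal M(G')G$.

**Step 1. A limit system with large growth.** Consider

$$\partial_\tau Z+S\partial_yZ=0,\qquad \mathcal B(1)\partial_\tau Y-2S\partial_yY+i\mathcal M(Z)Y=0.\tag{5.2}$$

Fix a real $\psi\in C_c^\infty(-2,2)$ equal to 1 on $[-1,1]$. For $0<\alpha\le c_1\le1$ and $\ell=c_1^2/\alpha^2$, take the data

$$Z^0=\big(\alpha\psi(y/\ell),0\big),\qquad Y^0=\big(c_1\alpha^{1/2}\psi(\alpha y),0\big).$$

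Both have $H^{s+1}$ norm $O(c_1)$, uniformly in $\alpha$. For (5.1) we take

$$G(0)=Z^0+2h^sY^0\cos(y/\nu).$$

At a frequency $\xi=\pm1/\nu+\kappa$ we have $h^s\langle\xi/L\rangle^s\langle\nu\xi\rangle\lesssim\langle\kappa\rangle^{s+1}$. Hence $\|U(0)\|_{X^s}\le Cc_1\varepsilon$. Fix $c_1$ so that this is at most $\varepsilon$.

Given $\Theta\ge1$, choose $\alpha=c_1^2/(2+3\Theta)$ and put $T_K=\Theta/\alpha$. By finite speed of propagation, $Z=(\alpha,0)$ for $|y|\le\ell-\tau$, and $Y$ is supported in $|y|\le2/\alpha+2\tau$. By the choice of $\alpha$, $Z=(\alpha,0)$ on the support of $Y$ for all $\tau\le T_K$.

On this time interval $Y$ therefore solves a system with constant coefficients, and

$$\partial_\tau^2\hat Y_1=\frac{c_*^2}4\,2\kappa(\alpha-2\kappa)\,\hat Y_1,\qquad\partial_\tau\hat Y_1(0)=0 .$$

For $\kappa\in[\alpha/8,3\alpha/8]$ we have $2\kappa(\alpha-2\kappa)\ge\alpha^2/9$. Thus

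$$\|Y(T_K)\|\gtrsim c_1\|\hat\psi\|_{L^2(1/8,3/8)}\cosh(c_*\Theta/6).$$

The norm of $\hat\psi$ here is positive because $\hat\psi$ is analytic and nonzero. Fix $\Theta$ so large that

$$\|Y(T_K)\|>2^sK.\tag{5.3}$$

Now $Z$, $Y$ and $T_K$ are independent of $h$ and $\varepsilon$. Constants below may depend on $K$.

Suppose the theorem fails for this $T_K$. Then there is a sequence of admissible parameters with $h\to0$ along which the solutions with the above data satisfy $\|U(t)\|_{X^s}\le K\varepsilon$ for as long as they exist in $[0,T_KL]$. By Theorem 1 they exist on that whole interval. In particular

$$\|\langle D/L\rangle^sG(\tau)\|\le K\qquad(0\le\tau\le T_K).\tag{5.4}$$

**Step 2. The long wave converges strongly.** The function $Z$ solves (5.1) up to an error $O(\nu)$ in $L^\infty_\tau L^2$. So $\tilde U=\nu Z(t/L,x/L)$ solves (2.1) up to an error $O(\varepsilon\nu)$ in $L^1(0,T_KL;L^2)$. Also $\|(U-\tilde U)(0)\|_{X^0}\lesssim\varepsilon h^s$.

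Apply (4.1) with $\sigma=0$ and $\delta,M\lesssim\varepsilon$. The exponent is bounded, since

$$(\lambda+M)L\lesssim\varepsilon L+\varepsilon^2L/h^2\le2 .$$

We obtain

$$\sup_{\tau\le T_K}\|G-Z\|\lesssim h^s+\nu\longrightarrow0.\tag{5.5}$$

**Step 3. The envelope converges weakly.** Define $Y^h$ by

$$\widehat{Y^h}(\tau,\kappa)=h^{-s}\,\hat G(\tau,1/\nu+\kappa)\,\mathbf 1_{|\kappa|\le1/(2\nu)} .$$

By (5.4), $\|Y^h(\tau)\|\le2^sK$. Along a subsequence, $Y^h$ converges weak-$*$ in $L^\infty(0,T_K;L^2)$ to a limit $Y^\infty$ with the same bound. Since $Z^0$ and $Y^0$ are Schwartz functions and $\nu\le h$, we also have $Y^h(0)\to Y^0$ in $L^2$.

Split $G=G_{\rm lo}+G_{\rm hi}$ by a sharp cutoff at $|\xi|=1/(4\nu)$. By (5.4), $\|G_{\rm hi}\|\lesssim h^s$. By (5.5), $G_{\rm lo}\to Z$ in $L^\infty_\tau L^2$.

Evaluate the Fourier transform of $\mathcal M(G)G$ at $1/\nu+\kappa$, where $|\kappa|<1/(4\nu)$. The low–low term vanishes, and the high–high term is $O(h^{2s})$ by Cauchy–Schwarz. The cross terms equal $2h^s(\mathcal M(G_{\rm lo})Y^h)^\wedge(\kappa)$. Hence, uniformly in $\tau$ and in these $\kappa$,

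$$\tfrac12h^{-s}\big(\mathcal M(G)G\big)^\wedge(1/\nu+\kappa)=\big(\mathcal M(Z)Y^h\big)^\wedge(\kappa)+o(1).$$

Since $m(1+\nu\kappa)=-\nu(2\kappa+\nu\kappa^2)$, equation (5.1) becomes

$$\mathcal B(1+\nu\kappa)\partial_\tau\widehat{Y^h}+i(1+\nu\kappa)\Big[-(2\kappa+\nu\kappa^2)S\widehat{Y^h}+\big(\mathcal M(Z)Y^h\big)^\wedge\Big]=o(1).$$

Test this against functions in $C_c^\infty([0,T_K)\times\mathbb R_\kappa)$ and pass to the limit. Then $Y^\infty$ is a weak solution of the second equation in (5.2), with data $Y^0$.

That equation is symmetric hyperbolic, with constant principal part and a bounded potential. Its $L^\infty_\tau L^2$ solutions are therefore unique, by Duhamel's formula and Gronwall's lemma. So $Y^\infty=Y$. Since $Y$ is continuous in $L^2$, we get $\|Y(T_K)\|\le2^sK$, contradicting (5.3). ∎

## 6. Proof of Proposition 3

Lemma 4 and the crude bound (3.7) hold on the circle with the same proofs. They give Proposition 6 with $\lambda$ replaced by $\delta/h$. The argument of Section 4 then gives local existence and uniqueness, as well as continuation while $\varepsilon\|U\|_{X^s}$ is small.

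We return to the unnormalized system (1.1), and work on a time interval on which $\|U\|_{X^s}\le K$. By uniqueness, $U$ is $2\pi/k$-periodic. Its mean $(1,0)$ is conserved, so

$$\|U-(1,0)\|_{L^2}\lesssim Kk^{-s}.$$

The choice of $\varepsilon$ gives $1-\mu k^2=-\varepsilon/2$. With $\beta$ and $\gamma$ evaluated at $hk\simeq1$, the $k$-th Fourier coefficients therefore satisfy

$$\beta^2\dot\eta_k=-\tfrac{i\varepsilon k}2u_k+O(\varepsilon K^2k^{1-2s}),\qquad\gamma^2\dot u_k=\tfrac{i\varepsilon k}2\eta_k+O(\varepsilon K^2k^{1-2s}).$$

Put $w=\beta\eta_k-i\gamma u_k$ and $\Gamma=\varepsilon k/(2\beta\gamma)\simeq\sqrt\varepsilon$. Then

$$\dot w=\Gamma w+O(\Gamma K^2k^{-2s}),\qquad w(0)=\tfrac12\beta k^{-s}.$$

For large $k$ this gives $|w(t)|\ge\frac14k^{-s}e^{\Gamma t}$. On the other hand, $|w(t)|\lesssim Kk^{-s}$. So the bound $\|U\|_{X^s}\le K$ can persist only while $e^{\Gamma t}\lesssim K$, that is, for $t\le C_K\varepsilon^{-1/2}$. ∎

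## References

1. B. Alvarez-Samaniego, D. Lannes, *Large time existence for 3D water-waves and asymptotics*, Invent. Math. 171 (2008).
2. J. L. Bona, M. Chen, J.-C. Saut, *Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media I*, J. Nonlinear Sci. 12 (2002).
3. J. L. Bona, T. Colin, D. Lannes, *Long wave approximations for water waves*, Arch. Ration. Mech. Anal. 178 (2005).
4. C. Burtea, *New long time existence results for a class of Boussinesq-type systems*, arXiv:1509.07797.
5. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004).
6. J. Glimm, *Solutions in the large for nonlinear hyperbolic systems of equations*, Comm. Pure Appl. Math. 18 (1965).
7. M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, Forum Math. Pi 11 (2023).
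8. H. Kalisch, D. Pilod, *On the local well-posedness for a full dispersion Boussinesq system with surface tension*, Proc. Amer. Math. Soc. 147 (2019).
9. F. Linares, D. Pilod, J.-C. Saut, *Well-posedness of strongly dispersive two-dimensional surface wave Boussinesq systems*, SIAM J. Math. Anal. 44 (2012).
10. M. Ming, J.-C. Saut, P. Zhang, *Long-time existence of solutions to Boussinesq systems*, SIAM J. Math. Anal. 44 (2012).
11. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
12. J.-C. Saut, C. Wang, L. Xu, *The Cauchy problem on large time for surface-waves-type Boussinesq systems II*, SIAM J. Math. Anal. 49 (2017).
13. J.-C. Saut, L. Xu, *The Cauchy problem on large time for surface waves Boussinesq systems*, J. Math. Pures Appl. 97 (2012).
14. J.-C. Saut, L. Xu, *Long time existence for a strongly dispersive Boussinesq system*, arXiv:1909.08298.
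15. J.-C. Saut, L. Xu, *Long time existence for a two-dimensional strongly dispersive Boussinesq system*, arXiv:2009.03050.
16. A. Tesfahun, S. Selberg, *Improved existence time for a capillary-gravity Boussinesq system*, arXiv:2609.39891.
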